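\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\BGL}{B\mathrm{GL}_1}
\newcommand{\Tw}{\widehat{\mathrm{Tw}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Twisted KO-theory from the 2-skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Grady and Sati for the differentials $d_2$ and $d_3$ in the Atiyah--Hirzebruch spectral sequence (AHSS) of twisted KO-theory. These differentials are induced by fiberwise $k$-invariants, which are determined by their restrictions to the 2-skeleton. There every twist comes from a vector bundle, and the formulas reduce to the Cartan formula. The argument uses no test spaces, and it applies to all twists $X\to \BGL\KO$. We also obtain short proofs of their theorem on the stack of twists of differential KO-theory and of their formulas for the flat differentials.
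\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GS}, Grady and Sati twisted differential KO-theory by classes $\sigma_1\in H^1(X;\ZZ/2)$ and $\sigma_2\in H^2(X;\ZZ/2)$ and studied the resulting AHSS. Their main computation \cite[Prop.~18]{GS} concerns the underlying topological theory. It identifies the differentials leaving the rows $q=0,-1,-2 \pmod 8$ as
\begin{equation}\label{eq-intro}
d_2=D\circ r,\qquad d_2=D,\qquad d_3=\beta\circ(Sq^2+\sigma_2),
\qquad\text{where}\quad D=Sq^2+\sigma_1Sq^1+\sigma_2 .
\end{equation}
Here $r$ is reduction mod 2 and $\beta$ is the Bockstein, both for the integers twisted by $\sigma_1$. Our purpose is to show that \eqref{eq-intro} follows from the untwisted case almost without computation.

\medskip
These twists go back to Donovan and Karoubi \cite{DK}, and the spectral sequence to Rosenberg \cite{Ros}. The proof of \eqref{eq-intro} in \cite{GS} starts from the untwisted differentials and lists the natural operations that could be added to them. It then fixes seven unknown coefficients by testing on examples. This requires Fujii's tables for real projective spaces \cite{Fu}, the twisted Thom isomorphism of Hebestreit and Joachim \cite{HJ}, and a calculation of the twisted KO-groups of higher Klein bottles.

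\medskip
When $(\sigma_1,\sigma_2)=(w_1(V),w_2(V))$ for a vector bundle $V$ on $X$, there is a well-known explanation of $D$: it is $Sq^2$ on the Thom space. Zibrowius uses this for KO-theory in \cite{Zi}, and Debray, Ye and Yu use it for supercohomology in \cite[App.~E]{DYY1}, where the existence of $V$ is a hypothesis. In general no such $V$ exists. Teichner \cite{Te} handles this for $d_2$ in twisted Spin bordism by constructing the James spectral sequence, in which the bundle lives on a fibration over $X$. His formula is extended to $\sigma_1\neq0$ by Kasprowski and Powell \cite[Prop.~3.9]{KP} and by Galvin, Teichner and Vesel\'a \cite[App.~B]{GTV}, following Orson and Powell \cite{OP}. Debray and Yu \cite{DY} find the same operator $D$, without assuming a vector bundle, in the Adams spectral sequence of $ko$-modules. That spectral sequence is compared with the AHSS in \cite{DYY2}.

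\medskip
We keep the Thom class calculation from this literature and add one observation. \emph{The differentials are induced by maps of bundles of Eilenberg--MacLane spectra, and these maps are determined over the 2-skeleton of $X$, where $V$ always exists.} The restriction must be applied to the maps, since the operations they induce on the cohomology of a 2-complex are mostly zero. The nearest precedent we know is the determination of $d_3$ in twisted complex K-theory by Atiyah and Segal \cite[Sec.~4]{AS}, who test a universal formula on $S^3$. Here no universal formula is needed. Neither is any KO-group of a space, any auxiliary spectral sequence, or the Spin orientation of KO. Apart from standard homotopy theory, we use only these classical facts.

\begin{itemize}
\item[{\bf (A)}] The $J$-homomorphism sends the generators of $\pi_0{\rm O}$ and $\pi_1{\rm O}$ to $-1$ and $\eta$, and the image of $\eta$ generates $\pi_1\KO=\ZZ/2$.
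\item[{\bf (B)}] The $k$-invariants of KO linking the successive groups $\pi_{8t},\pi_{8t+1},\pi_{8t+2},\pi_{8t+4}$ are $Sq^2\circ r$, $Sq^2$ and $\beta\circ Sq^2$ (see \cite{St}\cite{Br}). This is the untwisted case, which is also an input in \cite{GS}.
\item[{\bf (C)}] The Cartan formula holds, and $Sq^kU=w_kU$ for the mod 2 Thom class $U$.
\end{itemize}

\medskip
In Sec.~\ref{Sec-top} we compare twists with vector bundles. In Sec.~\ref{Sec-diff} we reprove the two structural theorems \cite[Theorems~8 and~12]{GS}, on differential twists and on the Pontrjagin character, replacing the descent and cocycle arguments by evaluation at a point. The formulas \eqref{eq-intro} are Theorem~\ref{thm-main} of Sec.~\ref{Sec-AHSS}, whose proof does not use Sec.~\ref{Sec-diff}. The flat differentials \cite[Prop.~19]{GS} follow in Sec.~\ref{Sec-flat}, and Sec.~\ref{Sec-apps} gives two illustrations. We do not revisit the geometric differential $d_4$ or the applications to physics. Numbers in \cite{GS} refer to the version of May 2019.

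\section{Twisting KO-theory and its differential refinement}

\subsection{The topological twists via vector bundles}\label{Sec-top}

Let $X$ be a CW complex with skeleta $X^p$. We work with bundles of spectra over $X$, i.e., parametrized spectra \cite{MS}\cite{ABGHR}, and perform all constructions fiberwise. The cohomology $E^n(X)$ of a bundle $E$ is $\pi_{-n}$ of its spectrum of sections. A bundle with homotopy only in degree zero is $H\cA$ for a local system $\cA$, and homotopy classes of maps between two such bundles are maps of local systems. We abbreviate $H=H\ZZ/2$.

A \emph{twist} $\sigma:X\to\BGL\KO$ classifies a bundle $\KO_\sigma$ of free KO-modules of rank one. We put $\cZ=\pi_0\KO_\sigma$, so that $\pi_n\KO_\sigma=\pi_n\KO\otimes\cZ$. The sequence $0\to\cZ\xrightarrow{2}\cZ\xrightarrow{r}\ZZ/2\to0$ defines the Bockstein $\beta:H\to\Sigma H\cZ$.

\medskip
A real vector bundle $V\to Y$ of rank $n$ gives a bundle of sphere spectra $S^{V-n}$, with Thom spectrum $Y^{V-n}$. For a spectrum $E$ we form the bundle of function spectra
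\[
E_V=F(S^{V-n},E).
\]
The functor $E\mapsto E_V$ is exact, and on each fiber it is equivalent to the identity. Hence it preserves Postnikov towers, and it takes a $k$-invariant $\theta$ of $E$ to the $k$-invariant $\theta_V$ of $E_V$.

The assignment $V\mapsto\KO_V$ is classified by a map $J:B{\rm O}\to\BGL\KO$. The first two homotopy groups of the target are $\{\pm1\}$ and $\pi_1\KO$, so by {\bf (A)} the map $J$ is an isomorphism on $\pi_1$ and $\pi_2$. This is well known; see \cite{BLM} for much more. It follows that $J$ is an isomorphism on $H^1(-;\ZZ/2)$ and $H^2(-;\ZZ/2)$, since these depend only on the second Postnikov section. The classes corresponding to $w_1$ and $w_2$ pull back along a twist $\sigma$ to classes
\[
\sigma_1\in H^1(X;\ZZ/2),\qquad \sigma_2\in H^2(X;\ZZ/2),
\]
and $\sigma_1$ classifies $\cZ$.

\begin{lemma}[Twists over the 2-skeleton]\label{lem-V}
For every twist $\sigma$ there is a vector bundle $V\to X^2$ such that, over $X^2$, we have $\KO_\sigma\simeq\KO_V$ as bundles of KO-modules and $\sigma_k=w_k(V)$ for $k=1,2$.
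\end{lemma}

\begin{proof}
The map $J$ is 2-connected, so $\sigma|_{X^2}$ lifts through it up to homotopy.
\end{proof}

\begin{remark}[Normalization]
The twists in \cite{GS} are those that factor through the inclusion (see \cite{AGG})
\[
i:B=K(\ZZ/2,1)\times K(\ZZ/2,2)\longrightarrow\BGL\KO ,
\]
for which $\sigma_1$ and $\sigma_2$ are the two fundamental classes. As there, the coordinates are normalized so that $(w_1(V),w_2(V))$ gives the KO-cohomology of the Thom spectrum of $V$. The dual convention replaces $\sigma_2$ by $\sigma_2+\sigma_1^2$.
\end{remark}

\subsection{The differential twists via evaluation at a point}\label{Sec-diff}

Let $\Lambda=\pi_*\KO\otimes\QQ=\QQ[\alpha,\alpha^{-1}]$, with $|\alpha|=4$, and let $\Lambda_\RR=\Lambda\otimes\RR$. The Pontrjagin character ${\rm Ph}:\KO\to H\Lambda$ is a map of commutative ring spectra and a rational equivalence.

\begin{proposition}[Rationalizing the twists]\label{prop-rat}
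The composite $B\xrightarrow{i}\BGL\KO\to\BGL H\Lambda$ is homotopic to the map $B\to K(\ZZ/2,1)\to\BGL H\Lambda$ given by the sign action on $\Lambda$.
\end{proposition}

\begin{proof}
Both maps induce $\{\pm1\}\subset\QQ^\times$ on $\pi_1$, so they are homotopic on the 1-skeleton. The target is a simple space whose groups $\pi_k$, $k\ge2$, are rational vector spaces. The remaining obstructions lie in $H^k(B;\pi_k)$, and these groups vanish because $B$ is rationally acyclic.
\end{proof}

We fix such a homotopy. For each $\sigma:X\to B$ it gives an equivalence $\KO_\sigma\wedge H\QQ\simeq H(\Lambda\otimes\cZ)$, and so a twisted Pontrjagin character ${\rm Ph}_\sigma:\KO_\sigma\to H(\Lambda\otimes\cZ)$.

\medskip
We recall the smooth stack of twists $\Tw$ of Bunke and Nikolaus \cite{BN}, who also treat refinements of general twists. Its objects over a manifold $M$ are triples $(E,\cM,d)$, where
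\begin{itemize}
\item $E$ is a locally constant sheaf of invertible KO-modules;
\item $\cM$ is an invertible, K-flat, weakly locally constant dg-module over $\Omega^*(-;\Lambda_\RR)$;
\item $d:E\wedge H\RR\simeq H\cM$ is an equivalence of $H\Lambda_\RR$-modules.
\end{itemize}
The twisted differential theory is by definition the pullback $E\times_{H\cM}H\cM^{\ge0}$, where $\cM^{\ge0}$ is the subcomplex in total cohomological degrees $\ge 0$. Write $\delta$ for the constant stack functor. Retaining only $E$ defines $\mathcal I:\Tw\to\delta({\rm Pic}(\KO))$.

The stack $\BB(\ZZ/2)_\nabla$ of \cite{GS} classifies a double cover, a closed 1-form $a$, and an isomorphism of the flat line bundle of the cover with $(M\times\RR,d+a)$. It has a forgetful map to $\BB\ZZ/2$.

\begin{theorem}[Differential twists and Pontrjagin character]\label{thm-stack}
There is a morphism of smooth stacks $\iota:\BB\ZZ/2\times\BB^2\ZZ/2\to\Tw$, and hence by composition a morphism $\BB(\ZZ/2)_\nabla\times\BB^2\ZZ/2\to\Tw$, with the following properties.

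\noindent{\bf (i)} It refines $i$, that is, $\mathcal I\circ\iota\simeq\delta(i)$. Its restriction to $\BB^2\ZZ/2$ is a monomorphism in the homotopy category.

\noindent{\bf (ii)} For a twist $\hat\sigma$ on $M$ that factors through $\iota$, let $\cL$ be the flat graded bundle with parallel sections $\Lambda_\RR\otimes\cZ$. The corresponding theory is the pullback
\[
\xymatrix@R=1.4em{
\widehat{\KO}_{\hat\sigma}\ar[r]\ar[d] & H\Omega^*(-;\cL)^{\ge0}\ar[d]\\
\KO_\sigma\ar[r] & H\Omega^*(-;\cL),
}
\]
where the bottom map is ${\rm Ph}_\sigma$ followed by the inclusion $\Lambda\otimes\cZ\subset\Lambda_\RR\otimes\cZ$ and the twisted de Rham equivalence $H(\Lambda_\RR\otimes\cZ)\simeq H\Omega^*(-;\cL)$.

\noindent{\bf (iii)} The map ${\rm Ph}_\sigma$ refines to a map $\widehat{\rm Ph}_{\sigma}$ from $\widehat{\KO}_{\hat\sigma}$ to the twisted rational differential theory $H(\Lambda\otimes\cZ)\times_{H\Omega^*(-;\cL)}H\Omega^*(-;\cL)^{\ge0}$.
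\end{theorem}

\begin{proof}
The stack $\BB\ZZ/2\times\BB^2\ZZ/2$ is $\delta(B)$, and $\delta$ is left adjoint to evaluation at a point. So morphisms out of this stack, and homotopies between them, may be specified over a point, where $\Omega^*({\rm pt};\Lambda_\RR)=\Lambda_\RR$. A map $B\to\Tw({\rm pt})$ consists of a family of KO-modules, a family of $\Lambda_\RR$-modules, and an equivalence between the resulting families of $H\Lambda_\RR$-modules. We take $i$, the module $\Lambda_\RR$ with the sign action, and the homotopy of Prop.~\ref{prop-rat} extended to $\RR$. This defines $\iota$.

{\bf (i)} The first claim holds by construction. Extend the universal class $\sigma_2$ to a map ${\rm Pic}(\KO)\to K(\ZZ/2,2)$, constant on the other components. Then $\delta(\sigma_2)\circ\mathcal I$ is a left inverse to the restriction of $\iota$.

{\bf (ii)} The complex $\Omega^*(-;\cL)$ and its de Rham equivalence, which is given by the Poincar\'e lemma, are natural in the double cover. Over a point they reduce to $\Lambda_\RR$ with the sign action and the identity map. By the adjunction they therefore give the components $\cM$ and $d$ of $\iota$, and the square is the defining pullback. For a twist that comes from $\BB(\ZZ/2)_\nabla$, the given isomorphism identifies this complex with $(\Omega^*(-;\Lambda_\RR),d+a)$.

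{\bf (iii)} By (ii), ${\rm Ph}_\sigma$ is a map over $H\Omega^*(-;\cL)$. Pull it back along the right vertical map of the square.
\end{proof}

\section{The spectral sequence and its differentials}

\subsection{The topological theory}\label{Sec-AHSS}

For a bundle of spectra $E$ over $X$, the groups $E^{p+q}(X^p,X^{p-1})$ are the cellular cochains with coefficients in $\pi_{-q}E$. The skeletal filtration thus gives the AHSS (see \cite[Sec.~20.4]{MS})
\[
E_2^{p,q}=H^p(X;\pi_{-q}E)\Longrightarrow E^{p+q}(X).
\]
It converges conditionally, and strongly if $X$ is finite-dimensional. For a CW complex, these cohomology groups are also the \v Cech groups. The following lemma is standard (cf.\ \cite{Mau}).

\begin{lemma}[Differentials and $k$-invariants]\label{lem-k}
Suppose that $n<m$ and $\pi_lE=0$ for $n<l<m$, and put $s=m-n+1$. Then $d_s:E_s^{p,-n}\to E_s^{p+s,-m}$ is induced, up to sign, by the fiberwise $k$-invariant $k:H\pi_nE\to\Sigma^sH\pi_mE$.
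\end{lemma}

\begin{proof}
By naturality for $E\leftarrow\tau_{\ge n}E\to\tau_{\le m}\tau_{\ge n}E$, we may assume that $E$ is the fiber of $\Sigma^nk$. A $p$-cocycle $x$ defines a section of $\Sigma^pH\pi_nE$ that is trivial over $X^{p-1}$. It lifts to $\Sigma^{p-n}E$ over $X^{p+s-1}$, relative to $X^{p-1}$. By definition, $d_sx$ is the class of the obstruction to extending this lift over the $(p+s)$-cells. This primary obstruction is $\pm k\circ x$.
\end{proof}

The next lemma is the key step.

\begin{lemma}[Detection on the 2-skeleton]\label{lem-det}
Let $\cA,\cA'$ be local systems on $X$ with fibers $A,A'$. Assume that $s=2$, or that $s=3$ and ${\rm Hom}(A,A')=0$. If two maps of bundles $H\cA\to\Sigma^sH\cA'$ are homotopic over $X^2$, then they are homotopic over $X$.
\end{lemma}

\begin{proof}
The maps are sections of a fibration with fiber ${\rm Map}(HA,\Sigma^sHA')$. The obstruction to extending a homotopy between them over an $l$-cell lies in $\pi_l$ of this fiber, which is $[\Sigma^lHA,\Sigma^sHA']$ at any basepoint. This group is zero for $l>s$ and is ${\rm Hom}(A,A')$ for $l=s$. So it vanishes for all $l\ge3$.
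\end{proof}

We also need the usual Thom class calculation, stated for maps of bundles. Homotopy classes of maps of constant bundles $H\to\Sigma^kH$ over $Y$ form the group $H^k(H\wedge Y_+;\ZZ/2)$. Let $e\in H^0(H;\ZZ/2)$ be the fundamental class. For $y\in H^*(Y;\ZZ/2)$ we write $y\,Sq^b$ for the map given by $Sq^be\times y$. On cohomology it induces $x\mapsto y\cup Sq^bx$.

\begin{lemma}[Fiberwise Cartan formula]\label{lem-Cartan}
Let $V\to Y$ be a vector bundle with orientation system $\cZ$. Then $(H\ZZ)_V\simeq H\cZ$ and $H_V\simeq H$. Under these equivalences $r_V=r$, $\beta_V=\beta$, and
\[
(Sq^1)_V=Sq^1+w_1(V),\qquad (Sq^2)_V=Sq^2+w_1(V)Sq^1+w_2(V)
\]
as homotopy classes of maps of bundles.
\end{lemma}

\begin{proof}
The bundles $(H\ZZ)_V$ and $H_V$ have homotopy only in degree zero, where it is $\cZ$ and $\ZZ/2$. The exact functor $(-)_V$ takes the fiber sequence $H\ZZ\xrightarrow{2}H\ZZ\to H$ to $H\cZ\xrightarrow{2}H\cZ\to H$. This identifies $r_V$ and $\beta_V$.

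By adjunction, homotopy classes of maps of bundles $H\to\Sigma^kH_V$ form the group $H^k(H\wedge Y^{V-n};\ZZ/2)$. The equivalence $\phi:H\to H_V$ corresponds to $e\times U$. Hence $(Sq^k)_V\circ\phi$ corresponds to $Sq^k(e\times U)$, while $\phi\circ(y\,Sq^b)$ corresponds to $Sq^be\times yU$. By {\bf (C)},
\[
Sq^k(e\times U)=\sum_{a+b=k}Sq^be\times w_a(V)U .\qedhere
\]
\end{proof}

Apply the lemma to the identity $r\beta=Sq^1$ and the line bundle on $X$ classified by $\sigma_1$. This gives the familiar formula $r\beta=Sq^1+\sigma_1$ for the twisted Bockstein. Consequently
\begin{equation}\label{eq-bock}
r\beta(\sigma_1x)=\sigma_1^2x+\sigma_1Sq^1x+\sigma_1^2x=\sigma_1Sq^1x
\qquad\text{for all }x\in H^*(X;\ZZ/2).
\end{equation}

\begin{theorem}[Differentials for twisted KO-theory]\label{thm-main}
Let $X$ be a CW complex and let $\sigma:X\to\BGL\KO$ be any twist. Put $D=Sq^2+\sigma_1Sq^1+\sigma_2$.

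\noindent{\bf (i)} The $k$-invariants of $\KO_\sigma$ linking $\pi_{8t},\pi_{8t+1},\pi_{8t+2},\pi_{8t+4}$ are $D\circ r$, $D$ and $\beta\circ D$.

\noindent{\bf (ii)} In the spectral sequence $E_2^{p,q}=H^p(X;\pi_{-q}\KO\otimes\cZ)\Rightarrow\KO_\sigma^{p+q}(X)$ we have, for all $p$ and $t$,
\begin{align*}
d_2^{p,-8t}&=Sq^2\circ r+\sigma_1\cup Sq^1\circ r+\sigma_2\cup r
 &&: H^p(X;\cZ)\to H^{p+2}(X;\ZZ/2),\\
d_2^{p,-8t-1}&=Sq^2+\sigma_1\cup Sq^1+\sigma_2\cup
 &&: H^p(X;\ZZ/2)\to H^{p+2}(X;\ZZ/2),\\
d_3^{p,-8t-2}&=\beta\circ Sq^2+\beta\circ(\sigma_2\cup)
 &&: H^p(X;\ZZ/2)/\operatorname{im}d_2\to H^{p+3}(X;\cZ).
\end{align*}
\end{theorem}

\begin{proof}
{\bf (i)} We must compare three pairs of maps, of the forms
\[
H\cZ\to\Sigma^2H,\qquad H\to\Sigma^2H,\qquad H\to\Sigma^3H\cZ .
\]
Since ${\rm Hom}(\ZZ/2,\ZZ)=0$, Lemma~\ref{lem-det} allows us to do so over $X^2$. There $\KO_\sigma\simeq\KO_V$ by Lemma~\ref{lem-V}, so by {\bf (B)} the $k$-invariants are $(Sq^2r)_V$, $(Sq^2)_V$ and $(\beta Sq^2)_V$. By Lemma~\ref{lem-Cartan} these are $Dr$, $D$ and $\beta D$.

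{\bf (ii)} Apply Lemma~\ref{lem-k}. Signs do not matter, as all three maps are killed by 2. The term $\beta(\sigma_1Sq^1x)$ of $\beta Dx$ vanishes by \eqref{eq-bock}, because $\beta r=0$.
\end{proof}

For twists that factor through $i$, part (ii) is \cite[Prop.~18]{GS}. All other $d_2$ vanish for degree reasons. The only other possible $d_3$ is the secondary operation from row $-8t$ to row $-8t-2$, which is not part of that proposition and is not considered here.

\subsection{The flat part of the differential theory}\label{Sec-flat}

Let $N$ be the fiber of the unit $\mathbb S\to H\RR$. The flat theory $\KO_\sigma^{*-1}(-;U(1))$ is represented by $\KO_\sigma\wedge N$. By Theorem~\ref{thm-stack}, this is the fiber of the curvature map $\widehat{\KO}_{\hat\sigma}\to H\Omega^*(-;\cL)^{\ge0}$. The target has no homotopy sheaves in positive degrees. So the rows $q<0$ of the AHSS for $\widehat{\KO}_{\hat\sigma}$ are those of the flat theory, and by naturality the differentials between these rows are induced by the ones below.

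Put $\cT=\cZ\otimes\RR/\ZZ$. Let $\partial:\Sigma^{-1}H\cT\to H\cZ$ be the Bockstein, and let $j:\ZZ/2\to\cT$ be the inclusion of the 2-torsion.

\begin{corollary}[Differentials in the flat theory]
The homotopy groups of $\KO_\sigma\wedge N$ are $\ZZ/2$ in degrees $1,2\pmod 8$ and $\cT$ in degrees $3\pmod4$, and are otherwise zero. In its AHSS,
\[
d_3^{p,-8t-7}=D\circ r\circ\partial,\qquad
d_2^{p,-8t-1}=D,\qquad
d_2^{p,-8t-2}=j\circ Sq^2+j\circ(\sigma_2\cup).
\]
\end{corollary}

\begin{proof}
The map $N\to\mathbb S$ induces an equivalence $H\wedge N\simeq H$ and the Bockstein $H\cZ\wedge N\simeq\Sigma^{-1}H\cT\xrightarrow{\partial}H\cZ$. So smashing with $N$ lowers each integral layer of the Postnikov tower of $\KO_\sigma$ by one degree and fixes the others. The layers remain in distinct degrees and in the same order, so the result is the Postnikov tower of $\KO_\sigma\wedge N$.

By Theorem~\ref{thm-main}(i), its $k$-invariants are $Dr\partial$, $D$ and $(\beta\wedge N)\circ D$. The map $\beta\wedge N:H\to H\cT$ is nonzero on each fiber, since its composite with $\partial$ is $\beta$. It is therefore $j$. Now apply Lemma~\ref{lem-k}. Finally, $j(\sigma_1Sq^1x)=jr\beta(\sigma_1x)$ by \eqref{eq-bock}. This vanishes, because $jr:\cZ\to\cT$ factors through $\cZ\otimes\RR$ and $\beta(\sigma_1x)$ is a torsion class.
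\end{proof}

\subsection{Two illustrations}\label{Sec-apps}

\subsubsection*{\bf (I) A twist that does not come from a vector bundle}
Take $X=K(\ZZ/2,2)$, with $\sigma_1=0$ and $\sigma_2$ the fundamental class. For a vector bundle, $w_2^2$ is the reduction of $p_1$. Here $\sigma_2^2\ne0$ and $H^4(X;\ZZ)=0$, so no vector bundle on $X$ has $w_2=\sigma_2$. The 2-skeleton may nevertheless be taken to be $S^2$, where the Hopf bundle serves as $V$. Theorem~\ref{thm-main} shows that this one bundle determines the three differentials in every degree $p$. For instance, the classes $1,\eta,\eta^2$ in the column $p=0$ are sent to the nonzero classes $\sigma_2,\sigma_2,\beta\sigma_2$.

\subsubsection*{\bf (II) Connective theories}
Let $R$ be a commutative ring spectrum whose unit is an isomorphism on $\pi_0$ and $\pi_1$, and suppose that $\tau_{\le4}R\simeq\tau_{\le4}ko$ as spectra. Then {\bf (A)} holds for $R$, and so does {\bf (B)} with $t=0$. The proof of Theorem~\ref{thm-main} therefore gives the same formulas, with $t=0$, for every twist $X\to\BGL R$. This covers $ko$, Spin cobordism, and the Postnikov section $\tau_{\le4}ko$ used for orientifolds by Distler, Freed and Moore \cite{DFM}.

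\end{document}
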